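# Grassmannians of secant varieties of surfaces: the complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^r$ be an irreducible complex projective surface, and let $G_{h,k}(X)$ be the variety of $h$-planes lying in a $(k+1)$-secant $k$-plane. We compute $\dim G_{h,k}(X)$ for every $X$, with arbitrary singularities, and all $1\le h<k<r$. This classifies all Grassmann defective surfaces. When the parameter count is smaller than the dimension of the Grassmannian, we also determine exactly when the general $h$-plane of $G_{h,k}(X)$ lies in only one secant $k$-plane.

## 1. Introduction

Throughout, $X\subset\mathbb P^r=\mathbb P(V)$ is an irreducible, reduced, non-degenerate surface over $\mathbb C$, and $1\le h<k<r$. Let $G_k(X)$ be the closure of the set of $k$-planes spanned by $k+1$ points of $X$. Let $G_{h,k}(X)$ be the set of $h$-planes contained in a member of $G_k(X)$. Counting parameters gives
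$$\dim G_{h,k}(X)\le (h+1)(k-h)+\min\{2(k+1),\ (h+1)(r-k)\}.$$
The surface is **$(h,k)$-defective** if this inequality is strict. It is **$(h,k)$-identifiable** if the general member of $G_{h,k}(X)$ lies in exactly one member of $G_k(X)$.

### Previous results

The case $h=0$ is the classical problem of secant defective surfaces, solved by Terracini (see [CCi1]). For $h=k$ there is no defect [CCo, Proposition 1.1]. For $0<h<k$, the main known results are these.

* Chiantini and Coppens [CCo] proved that the $(1,2)$-defective surfaces are the cones in $\mathbb P^r$, $r\ge5$, and the rational normal quartic scrolls in $\mathbb P^5$.
* For Veronese surfaces and $h=1$, the only defective case is London's example, the cubic Veronese surface with $k=4$. This is due to Terracini and to Dionisi and Fontanari [DF].
* Chiantini and Ciliberto [CCi2] classified the $(1,k)$-defective surfaces for all $k$.
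* Cools [Co] classified the smooth $(k-1,k)$-defective surfaces.
* Ciliberto and Cools [CiC] gave a sharp lower bound for $\dim G_{h,k}$ and classified the varieties attaining it. Chiantini and Cools [ChC] classified the smooth $(1,2)$-defective threefolds.

There are also sufficient conditions for non-defectivity and identifiability in certain numerical ranges [ABGO, BBCC, MM]. For example, the identifiability criterion of [BBCC], applied to a surface, requires that $r\ge 3k+3$ and that $X$ is not $(0,k)$-defective. To my knowledge, no classification of defective surfaces was known for $2\le h\le k-2$, even for smooth surfaces.

### New results

Call a vector subspace $E\subset V$ a **vertex** of $X$ if the projection from $\mathbb P(E)$ maps $X$ onto a curve. Equivalently, $X$ lies in a cone over a curve with vertex $\mathbb P(E)$. Let $v(X)$ be the least dimension of a vertex. Then $1\le v(X)\le r-1$, and $v(X)=1$ exactly when $X$ is a cone.

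Let $\varepsilon_k(X)$ be the smallest of the following numbers:

* $v(X)$;
* $(r-k-1)/2$, if $X$ is a rational normal scroll (possibly a cone) and $r-k$ is odd;
* $2$, if $X$ is the cubic Veronese surface in $\mathbb P^9$ and $k=4$.

**Theorem A.** For every surface $X$ and all $1\le h<k<r$,
$$\dim G_{h,k}(X)=(h+1)(k-h)+\min\bigl\{\,2(k+1),\ \ (h+1)(r-k),\ \ k+1+(h+1)\,\varepsilon_k(X)\,\bigr\}.$$

**Corollary B.** The surface $X$ is $(h,k)$-defective if and only if at least one of the following holds.

1. $X$ lies in a cone over a curve with vertex $\mathbb P^{e-1}$, where $(h+1)e<k+1<(h+1)(r-k-e)$.
2. $X$ is a rational normal scroll, $h+1$ does not divide $k+1$, and $r=k+1+2\left\lfloor\frac{k+1}{h+1}\right\rfloor$.
3. $X$ is the cubic Veronese surface in $\mathbb P^9$, and $(h,k)=(1,4)$.

For $(h,k)=(1,2)$ this is the theorem of [CCo]. The three kinds of example already occur for $h=1$. What is new is that the list is complete for all $h$ and $k$, together with the exact dimension in every case.

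**Theorem C.** Assume $2(k+1)<(h+1)(r-k)$. Then $X$ fails to be $(h,k)$-identifiable if and only if at least one of the following holds.

1. $X$ is $(h,k)$-defective.
2. $X$ has a vertex $E$ with $(h+1)\dim E=k+1$, such that the closure of the general fibre of the projection of $X$ from $\mathbb P(E)$ is not a line.

Identifiability in the boundary case $2(k+1)=(h+1)(r-k)$ is not treated here.

### Method and credits

We pass to secant varieties of $\mathbb P^h\times X$, following Terracini, [DF] and [BBCC]. We then study the curve along which a general tangent hyperplane vanishes, as in the theory of weak defectivity [CCi1].

The main step is to show that, unless the components of this curve move in a one-dimensional family, its characteristic series and its residual series have a product of the smallest possible dimension. We exploit this with linear analogues of the theorems of Kneser and Vosper. Such analogues are known [HLX, BL, MZ, BSZ], and we include proofs of the versions we need.

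Besides standard facts such as generic smoothness and the Hodge index theorem, we use three classical results.

* A surface containing a two-dimensional family of lines is a plane.
* (del Pezzo) A non-degenerate surface in $\mathbb P^n$ has degree at least $n-1$. If equality holds and $n\ge3$, it is a rational normal scroll or the Veronese surface in $\mathbb P^5$.
* (Trisecant lemma, [CCo, Corollary 1.3]) If $Z\subset\mathbb P^n$ is irreducible and non-degenerate and $k<n-\dim Z$, then the span of $k+1$ general points of $Z$ contains no other point of $Z$.

## 2. Tensors and the examples

Put
$$m=h+1,\qquad s=k+1,\qquad N=r+1,\qquad \varepsilon=\varepsilon_k(X),$$
so that $2\le m<s<N$. Fix a resolution $\nu:S\to X$ which is an isomorphism over the smooth locus. Put $L=\nu^*\mathcal O(1)$, so that $V^*\subset H^0(S,L)$ is base point free. We identify smooth points of $X$ with points of $S$.

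Let $U$ be a vector space of dimension $m$, and let $\hat X\subset V$ be the affine cone over $X$. The variety $Y=\{u\otimes x: u\in U,\ x\in\hat X\}$ has dimension $m+2$. Consider the sum map
$$\alpha:Y^s\to U\otimes V,\qquad \omega=(u_i\otimes x_i)_{i=1}^s\longmapsto\sum_i u_i\otimes x_i .$$
We write $p_i=[x_i]$. Let $\sigma$ be the closure of the image of $\alpha$, and put
$$\delta=s(m+2)-\dim\sigma,\qquad \kappa=mN-\dim\sigma .$$
Both numbers are non-negative, and
$$\kappa-\delta=m(N-s)-2s. \tag{1}$$

A tensor $A\in U\otimes V$ is a linear map $U^*\to V$. If it is injective, its image defines an $h$-plane $\Lambda_A$, and the fibres of $A\mapsto\Lambda_A$ are free $GL(U)$-orbits. For independent $x_1,\dots,x_s$, we have $\Lambda_A\subset\langle p_1,\dots,p_s\rangle$ if and only if $A=\sum u_i\otimes x_i$ for some $u_i$, which are then unique. So the injective tensors in $\sigma$ are those with $\Lambda_A\in G_{h,k}(X)$, and
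$$\dim G_{h,k}(X)=\dim\sigma-m^2=m(s-m)+2s-\delta .$$
Theorem A is therefore equivalent to
$$\delta=\max\{0,\ 2s-m(N-s),\ s-m\varepsilon\}. \tag{2}$$

Let $\Omega\subset Y^s$ be a dense open set, stable under the symmetric group $\mathfrak S_s$, on which the $u_i$ are non-zero, the $p_i$ are independent smooth points of $X$, and $\alpha$ is a submersion into the smooth locus of $\sigma$. Let $T_i\subset V$ be the three-dimensional tangent space to $\hat X$ at $x_i$. For $\omega\in\Omega$, differentiating $\alpha$ gives Terracini's lemma:
$$T_{\alpha(\omega)}\sigma=\sum_i\,(U\otimes x_i+u_i\otimes T_i). \tag{3}$$

Let $K(\omega)\subset U^*\otimes V^*$ be the annihilator of this space. It has dimension $\kappa$ and depends only on $\alpha(\omega)$. We regard $F\in U^*\otimes V^*$ as a linear map $U\to V^*$, $u\mapsto F_u$. Then $F\in K(\omega)$ if and only if, for each $i$,
$$\text{every $F_u$ vanishes at $p_i$, and $F_{u_i}$ vanishes to order at least $2$ at $p_i$ on $S$.} \tag{4}$$

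**Lemma 2.1.** The left side of (2) is at least the right side.

*Proof.* We have $\delta\ge0$, and (1) gives $\delta\ge 2s-m(N-s)$. It remains to prove $\delta\ge s-m\varepsilon$. Take $\omega$ general.

Let $E$ be a vertex, and put $E'=E+\langle x_1,\dots,x_s\rangle$. Each $T_i$ has dimension at most $1$ modulo $E'$. By (3), $\dim\sigma\le m(s+\dim E)+s$, that is,
$$\delta\ge s-m\dim E. \tag{5}$$

Next suppose that $V^*=H^0(L)$, that $h^0(R)=n$ for a divisor class $R$, and that $0\neq\gamma\in H^0(L-R)$ vanishes at all the $p_i$. For a linear map $g:U\to H^0(R)$, the tensor $F=\gamma g$ satisfies (4) as soon as the $s$ linear conditions $g_{u_i}(p_i)=0$ hold. Hence $\kappa\ge mn-s$, and (1) gives
$$\delta\ge s-m(N-s-n).$$

For a rational normal scroll with $N-s=2j+1$, let $R$ be the sum of $j$ rulings. Then $n=j+1$ and $h^0(L-R)\ge N-2j=s+1$. So $\gamma$ exists, and $\delta\ge s-mj$.

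For the cubic Veronese surface with $s=5$, let $R$ be a line of $\mathbb P^2$ and $\gamma$ the conic through the five points. This gives $\delta\ge s-2m$. ∎

## 3. Two lemmas on products of subspaces

For subspaces $\Theta,B$ of a commutative algebra, $\Theta B$ denotes the span of all products. The first lemma is of Kneser type. Its proof is the linear Dyson transform, as in [HLX, BL, MZ].

**Lemma 3.1.** Let $\mathcal K$ be a finite product of field extensions of $\mathbb C$. Let $\Theta,B\subset\mathcal K$ be finite-dimensional subspaces, each containing a unit. Then either
$$\dim\Theta B\ge\dim\Theta+\dim B-1, \tag{6}$$
or there is an idempotent $\iota\ne0,1$ with $\iota\,\Theta B\subset\Theta B$. In particular, (6) holds if $\mathcal K$ is a field.

*Proof.* Suppose (6) fails, and fix a unit $\beta\in B$. Consider pairs of subspaces $(\Theta',B')$ with
$$\Theta\subset\Theta',\qquad \beta\in B',\qquad \Theta'B'\subset\Theta B,\qquad \dim\Theta'+\dim B'=\dim\Theta+\dim B.$$
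Choose one with $\dim B'$ minimal. Since $\dim\Theta'\le\dim\Theta B$, we have $\dim B'\ge2$.

For any unit $x\in\Theta'$, the pair
$$(\Theta'+x\beta^{-1}B',\ \ B'\cap x^{-1}\beta\,\Theta')$$
satisfies the same four conditions. By minimality, $x\beta^{-1}B'\subset\Theta'$. The non-units in $\Theta'$ form a finite union of proper subspaces, so the units span $\Theta'$. Hence $\beta^{-1}B'$ lies in the algebra $\mathcal H=\{y\in\mathcal K: y\Theta'\subset\Theta'\}$.

The algebra $\mathcal H$ is reduced, finite-dimensional, and of dimension at least $2$. So it contains an idempotent $\iota\ne0,1$, and $\iota\Theta\beta\subset\Theta'\beta\subset\Theta B$.

Thus $B$ is covered by its non-units and the finitely many subspaces $\{\beta\in B:\iota\Theta\beta\subset\Theta B\}$, where $\iota\neq 0,1$ is idempotent. One of these subspaces must equal $B$. ∎

The second lemma is of Vosper type; compare [BSZ].

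**Lemma 3.2.** Let $\Theta,B$ be subspaces of the function field of an irreducible curve, of dimensions $d,b\ge2$, with $\dim\Theta B=d+b-1$. Then there are functions $\theta,\beta$ and a non-constant function $f$ such that
$$\Theta=\theta\langle1,f,\dots,f^{d-1}\rangle,\qquad B=\beta\langle1,f,\dots,f^{b-1}\rangle .$$

*Proof.* We first claim that if $f$ is non-constant and $\dim(Q+fQ)=\dim Q+1$, then $Q$ has the form $q\langle1,f,\dots,f^{\dim Q-1}\rangle$. This is clear if $\dim Q=1$. Otherwise $Q'=Q\cap f^{-1}Q$ has dimension $\dim Q-1\ge1$. The inclusion $Q'+fQ'\subset Q$ is an equality by (6), and the claim follows by induction applied to $Q'$.

If $b>2$, replace $B$ by its subspace of functions vanishing at a general point. This lowers $\dim B$ by one and $\dim\Theta B$ by at least one, so equality in (6) persists. Repeating, we reach a two-dimensional subspace $\beta_0\langle1,f\rangle\subset B$ with $\dim(\Theta+f\Theta)=d+1$. So $\Theta$ has the stated form.

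For the original $B$ we now have $\Theta B=\theta(B+fB+\dots+f^{d-1}B)$. By (6), each successive summand raises the dimension by at least one. The total increase is $d-1$, so $\dim(B+fB)=b+1$, and the claim applies to $B$. ∎

## 4. The curve attached to a tangent hyperplane

**In §§4–5 we assume $\kappa>0$.** Let
$$I=\{(\omega,F):\omega\in\Omega,\ F\in K(\omega)\}.$$
This is a vector bundle over $\Omega$, so it is smooth and irreducible of dimension $s(m+2)+\kappa$. We take $\xi=(\omega,F)\in I$ general, and freely shrink $I$ to dense $\mathfrak S_s$-stable open subsets.

Because $I$ is irreducible, a constructible property that holds for general $\xi$ still holds after any permutation of the indices $1,\dots,s$. We refer to this as *symmetry*.

**Lemma 4.1.** For each $i$, some $F_u$ vanishes to order exactly $1$ at $p_i$.

*Proof.* Otherwise, by symmetry and the generality of $F$, we have $K(\omega)\subset U^*\otimes T^\perp$, where $T=T_1+\dots+T_s$. Since $\kappa>0$, this gives $T\ne V$. It also gives $U\otimes T\subset T_{\alpha(\omega)}\sigma$, so $\dim T\le s(m+2)/m\le2s$.

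On the other hand, for $2\le j\le s$, the space $T_j$ has dimension at least $2$ modulo $T_1+\dots+T_{j-1}$. If it did not, the projection of $X$ from $\mathbb P(T_1+\dots+T_{j-1})$ would have zero differential at a general point. It would then be constant, and $X$ would lie in $\mathbb P(T)$. Therefore $\dim T\ge3+2(s-1)>2s$, a contradiction. ∎

Let $Z\subset S$ be the common zero set of the $F_u$. By symmetry, either all the $p_i$ are isolated in $Z$, or none is.

**Lemma 4.2.** If the $p_i$ are isolated in $Z$, then $\delta=0$.

*Proof.* Let $\omega'$ be close to $\omega$, with $\alpha(\omega')=\alpha(\omega)$. Then $F\in K(\omega')$, so the points $p'_i$ of $\omega'$ lie in $Z$. Hence $p_i'=p_i$. As the $x_i$ are independent, $\omega'=\omega$. ∎

**For the rest of §§4–5, suppose the $p_i$ are not isolated in $Z$.** By Lemma 4.1, $Z$ is a smooth curve near $p_i$. Let $\Gamma_i$ be the unique irreducible component of $Z$ through $p_i$, and let $\Gamma$ be the reduced union of the $\Gamma_i$. By symmetry, the $\Gamma_i$ are either all equal or pairwise distinct. Each maps birationally onto its image in $X$.

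These curves are uniquely determined by $\xi$. After shrinking $I$, they form flat families over $I$. Define:

* $a$, the dimension of the image of $\xi\mapsto\Gamma_i$ in the Hilbert scheme of $S$ (by symmetry, this image does not depend on $i$);
* $d$, the dimension of the image of $\xi\mapsto\Gamma$;
* $W\subset V$, the linear span of $\nu(\Gamma)$, and $w=\dim W$, $e=w-s$, $c=N-w$.

We have $a\ge1$ because $p_i$ is general, and $c\ge1$ because $F\ne0$.

Let $\gamma\in H^0(\mathcal O_S(\Gamma))$ be an equation of $\Gamma$, and put $R=L-\Gamma$. The annihilator of $W$ is $W^\perp=\gamma M$ for a subspace $M\subset H^0(S,R)$ of dimension $c$. Write $F=\gamma g$ with $g:U\to M$. By (4) and Lemma 4.1,
$$\text{the linear form } u\mapsto g_u(p_i) \text{ is non-zero and vanishes at } u_i. \tag{7}$$

We use three linear series on $\Gamma$.

* The *hyperplane series* is $W^*=V^*/W^\perp\subset H^0(L|_\Gamma)$.
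* The *residual series* $B\subset H^0(R|_\Gamma)$ is the restriction of $M$. Put $b=\dim B$.
* The *characteristic series* $\Theta\subset H^0(\mathcal O_\Gamma(\Gamma))$ is the image of the differential of $\xi\mapsto\Gamma$. By generic smoothness, $\dim\Theta=d$.

Concretely, if $\gamma_t$ is a local equation of the curve $\Gamma_t$ along an arc in $I$ through $\xi$, the corresponding element of $\Theta$ is $\dot\gamma|_\Gamma$.

**Lemma 4.3.**

1. $\Theta B\subset W^*$.
2. Each of $\Theta$ and $B$ contains a section that vanishes at none of the $p_i$.
3. $d\ge s$ and $b\ge2$.
4. $d\ge me+\delta$.
5. $d+mb\ge2s+1$.

*Proof.* (1) After shrinking $I$, the spaces $W^\perp$ form a vector bundle. So any $\gamma\mu\in W^\perp$ extends along a given arc to a family $\gamma_t\mu_t\in V^*$. Its derivative at $t=0$ lies in $V^*$ and restricts on $\Gamma$ to $\dot\gamma\mu$.

(2) and (3). Differentiating $\gamma_t(p_i(t))=0$ gives $\dot\gamma(p_i)=-d\gamma_{p_i}(\dot p_i)$. The map $I\to S^s$ is a submersion at $\xi$, and $d\gamma_{p_i}\ne0$. So evaluation at the $p_i$ maps $\Theta$ onto $\mathbb C^s$. This proves the assertions on $\Theta$ and $d$.

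By (7), for general $u$ the section $g_u$ vanishes at none of the $p_i$. If $b=1$, the $s$ non-zero linear forms in (7) are proportional, so each of them vanishes at all of $u_1,\dots,u_s$. This is impossible, because $s>m$ general vectors span $U$.

(4) The image of the map $\xi\mapsto(\Gamma,F)$ has dimension at most $d+mc$, since $F\in U^*\otimes W^\perp$. On a fibre of this map, each $p_i$ lies on a fixed curve, and by (7) each $u_i$ lies in a hyperplane determined by $p_i$. So the fibres have dimension at most $sm$. Comparing with $\dim I=s(m+2)+\kappa$ gives
$$d+mc\ge2s+\kappa. \tag{8}$$
By equation (1) and $N-s=e+c$, this says $d\ge me+\delta$.

(5) Let $M_0$ be the kernel of $M\to B$. The space $U^*\otimes\gamma M_0$ has dimension $m(c-b)$ and lies in $K(\omega)$. By (7) it does not contain $F$. Hence $\kappa\ge m(c-b)+1$. Now apply (8). ∎

## 5. The structure of the curve

**Proposition 5.1.** If $a=1$, then $me+\delta\le s$. Moreover $X$ has a vertex $E$ of dimension $e$, independent of $\xi$, such that $W=E\oplus\langle x_1,\dots,x_s\rangle$.

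*Proof.* The $\Gamma_i$ belong to one irreducible one-dimensional family $\mathcal C$, whose members cover a dense subset of $S$. Since $d\ge s$, the map $I\to\mathcal C^s$ is dominant and $d=s$. Lemma 4.3(4) gives $me+\delta\le s$. In particular $w=s+e<2s$.

For $t\in\mathcal C$, let $W_t\subset V$ be the span of the corresponding curve. For general $t_1,t_2,\dots$, let $\Delta_j$ be the dimension of $W_{t_j}$ modulo $W_{t_1}+\dots+W_{t_{j-1}}$. The sequence $\Delta_j$ is non-increasing, and $\Delta_1+\dots+\Delta_s=w<2s$. Also $\Delta_{s+1}\ge1$, because $W\ne V$ and $X$ is non-degenerate. Hence $\Delta_s=\Delta_{s+1}=1$.

So for general $t,t_1,\dots,t_s$, both sides of the inclusion
$$W_t\cap(W_{t_1}+\dots+W_{t_{s-1}})\subset W_t\cap(W_{t_1}+\dots+W_{t_s})$$
are hyperplanes of $W_t$, and they coincide. The right side is symmetric in $t_1,\dots,t_s$, and the left side does not involve $t_s$. This hyperplane therefore depends only on $t$. Call it $E_t$.

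Let $E$ be the span of the $E_t$ for general $t$. Then $E\subset W\ne V$, and the projection from $\mathbb P(E)$ contracts the general curve of $\mathcal C$. The image $C$ of $X$ is thus non-degenerate in $\mathbb P(V/E)$ and has dimension at most $1$.

The images of $p_1,\dots,p_s$ are general points of $C$, and they span the proper subspace $\mathbb P(W/E)$. So $C$ is a curve and these $s$ points are independent. Therefore $\dim E=w-s=e$. ∎

**Proposition 5.2.** If $a\ge2$, then the following hold.

1. $\Gamma\cong\mathbb P^1$, and $\nu$ embeds it as a rational normal curve in $\mathbb P(W)$.
2. $\Gamma^2=d-1$, $\ R\cdot\Gamma=c-1\ge1$, and $e=(d-s)+(c-1)$.
3. $V^*=H^0(S,L)$, the system $|R|$ is base point free, and restriction $H^0(S,R)\to H^0(R|_\Gamma)$ is an isomorphism.
4. $X\cap\mathbb P(W)=\nu(\Gamma)$ as sets.

*Proof.* **Step 1: $\dim\Theta B\ge d+b-1$.**

Trivialize the line bundles at the generic points of $\Gamma$. Then $\Theta$ and $B$ become subspaces of the product of the function fields of the components. They contain units by Lemma 4.3(2).

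Suppose the inequality fails. By Lemma 3.1, a non-trivial idempotent preserves $\Theta B$. In particular $\Gamma$ is reducible, so the $\Gamma_i$ are pairwise distinct. The idempotents preserving $\Theta B$ form a Boolean algebra of subsets of $\{1,\dots,s\}$. Its atoms form a partition with at least two blocks. By symmetry this partition is $\mathfrak S_s$-invariant, so its blocks are singletons. Thus
$$\Theta B=\bigoplus_{i=1}^s(\Theta B)|_{\Gamma_i}.$$

If $\gamma_j$ is an equation of $\Gamma_j$, then $\dot\gamma|_{\Gamma_i}=\dot\gamma_i\prod_{j\ne i}\gamma_j$. Hence $\Theta|_{\Gamma_i}$ is isomorphic to the characteristic series of $\Gamma_i$, which has dimension $a$. Each summand above therefore has dimension at least $2$, and $w\ge\dim\Theta B\ge2s$.

On the other hand, Lemma 4.3 gives $w\ge\dim\Theta B\ge d\ge2e=2(w-s)$, so $w\le2s$. Therefore $W^*=\Theta B$, and each summand has dimension exactly $2$. This means that $\nu(\Gamma_i)$ is a line. As $a\ge2$, the surface $X$ is a plane, contrary to $r\ge3$.

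**Step 2: $\Theta B=W^*$ and $w=d+b-1$.**

By Step 1 and Lemma 4.3(1), it suffices to exclude $w\ge d+b$. In that case $e\ge(d-s)+b$, and parts (3)–(5) of Lemma 4.3 give
$$d\ \ge\ me\ \ge\ m(d-s)+mb\ \ge\ 2(d-s)+(2s+1-d)\ =\ d+1,$$
which is absurd.

**Step 3: $\Gamma$ is smooth and irreducible.**

The series $W^*$ has no base points on $\Gamma$. By Step 2, neither $\Theta$ nor $B$ has any.

Consider the total space of the family of curves $\Gamma$, a divisor in $S\times I$. Since $\Theta$ has no base points, at every point of the general fibre a local equation of this divisor has a non-zero derivative in some direction of $I$. So the total space is smooth over a dense open subset of $I$. By generic smoothness, $\Gamma$ is smooth.

If the $\Gamma_i$ were distinct, they would therefore be disjoint. But $h^0(\mathcal O_{\Gamma_i}(\Gamma_i))\ge a\ge2$ gives $\Gamma_i^2>0$. The Hodge index theorem forbids two disjoint curves of positive self-intersection. So $\Gamma$ is irreducible.

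**Step 4: $\Gamma$ is a rational normal curve.**

Apply Lemma 3.2. The map $\nu|_\Gamma$ is given by $W^*=\Theta B$, so it factors through $f:\Gamma\to\mathbb P^1$. Since $\nu|_\Gamma$ is birational onto its image, $f$ is an isomorphism. The base point free series $\Theta$, $B$ and $W^*$ are then the complete series on $\mathbb P^1$ of degrees $d-1$, $b-1$ and $w-1$. This proves assertion 1, and gives $\Gamma^2=d-1$ and $R\cdot\Gamma=b-1$.

**Step 5: the remaining assertions.**

By Step 2, $e=(d-s)+(b-1)\ge b-1$, so $d\ge me\ge2(b-1)$. Since $d\ge s\ge3$, it follows that $b<d$. The curve $\Gamma$ is nef and $(R-\Gamma)\cdot\Gamma=b-d<0$, so $H^0(R-\Gamma)=0$.

Thus $H^0(S,R)$ injects into $H^0(R|_\Gamma)=B$. Hence $M=H^0(S,R)\cong B$ and $c=b$, which proves assertion 2. Also $h^0(L)\le h^0(R)+h^0(L|_\Gamma)=c+w=N$, so $V^*=H^0(L)$.

The Albanese map of $S$ contracts the rational curve $\Gamma$. As $\Gamma^2>0$, the Hodge index theorem shows that this map is constant. So $H^1(\mathcal O_S)=0$, and $H^0(\mathcal O_S(\Gamma))$ surjects onto $H^0(\mathcal O_\Gamma(\Gamma))=\Theta$.

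The image of the multiplication map $H^0(\mathcal O_S(\Gamma))\otimes H^0(R)\to V^*$ therefore contains $\gamma M=W^\perp$ and surjects onto $\Theta B=W^*$. So it is all of $V^*$. As $V^*$ is base point free, so is $|R|$. This proves assertion 3. Finally, the common zero set of $W^\perp=\gamma H^0(R)$ is $\Gamma$, which proves assertion 4. ∎

## 6. Proof of Theorem A and Corollary B

We prove (2). By Lemma 2.1 and equation (1), it holds if $\delta=0$ or $\kappa=0$. Assume $\delta>0$ and $\kappa>0$. It suffices to show that $\delta\le s-m\varepsilon$.

By Lemma 4.2, the $p_i$ are not isolated in $Z$. If $a=1$, Proposition 5.1 gives $\delta\le s-me$ with $e\ge v(X)\ge\varepsilon$, and we are done.

Suppose $a\ge2$, and apply Proposition 5.2. We have $N=w+c=d+2c-1\ge6$. Let $\varphi:S\to\mathbb P^{c-1}$ be the morphism defined by $|R|$. It embeds $\Gamma$ as a rational normal curve.

**Case $R^2=0$.** The image of $\varphi$ is a curve, so it equals $\varphi(\Gamma)$. We obtain a morphism $\pi:S\to\mathbb P^1$ with section $\Gamma$, such that $R=\pi^*\mathcal O(c-1)$ and $H^0(R)=\pi^*H^0(\mathcal O(c-1))$. The fibres of $\pi$ have degree $1$ with respect to $L=\Gamma+R$, and
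$$\deg X=L^2=(d-1)+2(c-1)=N-2 .$$
So $X$ has minimal degree and is covered by lines. It is a rational normal scroll of degree at least $4$. Such a scroll has only one ruling, so $\pi$ does not depend on $\xi$, up to automorphisms of $\mathbb P^1$.

The points $([u_i],\pi(p_i))$ are therefore $s$ general points of $\mathbb P(U)\times\mathbb P^1$. By (7), the non-zero element $g\in U^*\otimes H^0(\mathcal O(c-1))$ vanishes at all of them. Hence $s<mc$. Lemma 4.3(4) gives
$$\delta\le d-me=s-m(c-1)-(m-1)(d-s).$$
If $d>s$, the right side is at most $s+1-mc\le0$, contrary to $\delta>0$. So $d=s$ and $e=c-1$. Then $r-k=e+c=2e+1$, so $e\ge\varepsilon$. Therefore $\delta\le s-me\le s-m\varepsilon$.

**Case $R^2>0$.** The image of $\varphi$ is a non-degenerate surface, so $c\ge3$ and $R^2\ge c-2$. Also
$$\Gamma^2=d-1\ge me+\delta-1\ge2(c-1).$$
The Hodge index theorem gives
$$2(c-1)(c-2)\le R^2\,\Gamma^2\le(R\cdot\Gamma)^2=(c-1)^2 .$$
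Hence $c=3$ and equality holds throughout. So $R^2=1$, $\Gamma^2=4$, and $\Gamma$ is numerically equivalent to $2R$.

Thus $\varphi:S\to\mathbb P^2$ is birational. On the rational surface $S$, numerical and linear equivalence agree, so $L=\varphi^*\mathcal O(3)$. Since $V^*=H^0(L)$, the surface $X$ is the cubic Veronese surface.

Now $d=5$, $e=7-s\ge2$, and $0<\delta\le5-me$. This forces $m=e=2$ and $s=5$. Therefore $\delta\le s-2m\le s-m\varepsilon$. Theorem A is proved. ∎

*Proof of Corollary B.* By Theorem A, $X$ is $(h,k)$-defective exactly when
$$m\varepsilon<s<m(N-s-\varepsilon).$$
These inequalities persist when $\varepsilon$ is decreased. So they hold for $\varepsilon$ if and only if they hold for one of the numbers in its definition.

For $v(X)$ this is case 1. For a scroll with $N-s=2j+1$ they read $mj<s<m(j+1)$, which is case 2. For the cubic Veronese surface with $s=5$ they read $2m<5<3m$, which is case 3. ∎

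## 7. Proof of Theorem C

The hypothesis is $2s<m(N-s)$. It implies $\kappa>0$ and $N-s\ge3$. It also shows that $X$ is defective exactly when $\delta>0$.

By the trisecant lemma, $\dim G_k(X)=2s$. So the irreducible variety of pairs $\Lambda\subset\Pi$, with $\Lambda$ an $h$-plane and $\Pi\in G_k(X)$, has dimension $m(s-m)+2s$. Its general fibre over $G_{h,k}(X)$ has dimension $\delta$. A defective surface is therefore not identifiable.

**From now on, assume $\delta=0$.** For dimension reasons, if $A\in\sigma$ is general, then $\alpha^{-1}(A)$ lies in any prescribed dense open subset of $Y^s$. Likewise, every $\Pi\in G_k(X)$ containing $\Lambda_A$ is spanned by $s$ points of $X$.

We also note that
$$\text{if } m\dim E=s,\text{ then } N-s-\dim E\ge2, \tag{9}$$
because $m(N-s-\dim E)>s>m$.

### 7.1. If condition 2 fails, then $X$ is identifiable

Take $\xi=(\omega,F)$ general. Let $\omega'=(u_i'\otimes x_i')$ satisfy $\alpha(\omega')=\alpha(\omega)=A$, and put $p_i'=[x_i']$. Then $\omega'\in\Omega$. It suffices to show that $\{p_i'\}=\{p_i\}$.

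Let $W$ be as in §4. If the $p_i$ are isolated in $Z$, put $W=\langle x_1,\dots,x_s\rangle$.

**Claim.** All the $x_i'$ lie in $W$.

For $\lambda\in\mathbb C^s$ close to $(1,\dots,1)$, put $A_\lambda=\sum\lambda_i\,u_i'\otimes x_i'$. By (3), $T_{A_\lambda}\sigma=T_A\sigma$. Since $\alpha$ is a local isomorphism onto $\sigma$ at $\omega$, we can write $A_\lambda=\alpha(\omega_\lambda)$ with $\omega_\lambda$ close to $\omega$. Then $F\in K(\omega_\lambda)$. So the points of $\omega_\lambda$ lie in $Z$, close to the $p_i$, and hence in $\mathbb P(W)$. Thus $A_\lambda\in U\otimes W$ for all such $\lambda$, which proves the claim.

There are three cases.

**The $p_i$ are isolated in $Z$.** The claim and the trisecant lemma give $\{p_i'\}=\{p_i\}$.

**The case $a\ge2$.** By Proposition 5.2, $D=\sum p_i$ and $D'=\sum p_i'$ are divisors of degree $s$ on a rational normal curve of degree $w-1\ge s$. Let $f,f'$ be binary forms defining them. The linear forms on $W$ vanishing on $\langle D\rangle$ are the binary forms of degree $w-1$ divisible by $f$, and similarly for $D'$.

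Since $\Lambda_A\subset\langle D\rangle\cap\langle D'\rangle$, every form of degree $w-1$ divisible by $f+tf'$ vanishes on $\Lambda_A$, for each $t\in\mathbb C$. So $\Lambda_A$ lies in the span of the divisor of $f+tf'$. If $D\ne D'$, this makes $\alpha^{-1}(A)$ infinite, contrary to $\delta=0$. Hence $D=D'$.

**The case $a=1$.** Let $E$ be the vertex of Proposition 5.1. That proposition gives $me\le s$, and (5) gives $me\ge s$. So $me=s$. Since condition 2 fails, the closure of the general fibre of the projection $X\dashrightarrow C\subset\mathbb P(V/E)$ is a line.

The vertex $E$ does not depend on $\xi$, so we may assume that the $x_i'$ are independent modulo $E$. By the claim, the images of the $p_i'$ in $C$ lie in the span of the images of the $p_i$. By (9), the trisecant lemma applies to $C$. After reordering and rescaling, we get $x_i'=x_i+q_i$ with $q_i\in E$.

Reducing $\alpha(\omega')=\alpha(\omega)$ modulo $U\otimes E$ gives $u_i'=u_i$, and therefore $\sum u_i\otimes q_i=0$. Since the fibres are lines, $x_i+tq_i\in\hat X$ for all $t$. Also $A=\sum u_i\otimes(x_i+tq_i)$ for all $t$. As $\alpha^{-1}(A)$ is finite, all the $q_i$ vanish.

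### 7.2. If condition 2 holds, then $X$ is not identifiable

Let $E$ be a vertex as in condition 2. For general $x\in\hat X$, put
$$D_x=\{q\in E: x+q\in\hat X\}.$$
The map $q\mapsto[x+q]$ identifies $D_x$ with the fibre of the projection through $[x]$. So $D_x$ is a reduced, possibly reducible, affine curve of degree at least $2$. It is smooth at $0$.

For general $\omega$, let $\tau_i\in E$ span the tangent line to $D_{x_i}$ at $0$. Since $\delta=0$, the differential of $\alpha$ is injective, so the vectors $u_i\otimes\tau_i$ are independent. As $s=m\dim E$, they form a basis of $U\otimes E$. Let $H$ be the hyperplane of $U\otimes E$ spanned by those with $i\ge2$. Define
$$\ell:E\to(U\otimes E)/H\cong\mathbb C,\qquad \ell(q)=u_1\otimes q \bmod H .$$
The form $\ell$ does not involve $x_1$.

For any fixed $z\in E\setminus\{0\}$, we have $\ell(z)\ne0$ for general $\omega$. Otherwise $U\otimes z\subset H$ for general $\omega$, because $H$ does not involve $u_1$. Permuting the indices, $U\otimes z$ would lie in all $s$ coordinate hyperplanes of the basis, which is impossible.

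Choose $x_1$ general, and then the remaining data general. Then $\ell$ vanishes at none of the finitely many points at infinity of $D_{x_1}$. So $\ell:D_{x_1}\to\mathbb C$ is finite of degree $\deg D_{x_1}\ge2$.

Let $q$ be a general point of the component of $D_{x_1}$ through $0$. There is a point $q'\ne q$ of $D_{x_1}$ with $\ell(q')=\ell(q)$, at which $D_{x_1}$ is smooth and $\ell$ is unramified.

For $j\ge2$, let $\psi_j$ be a local holomorphic parametrization of $D_{x_j}$ with $\psi_j(0)=0$ and $\psi_j'(0)=\tau_j$. Consider the following equation in $U\otimes E$, with unknowns $y\in D_{x_1}$ and $z_2,\dots,z_s\in\mathbb C$, and parameter $\eta$:
$$u_1\otimes(y-q)+\sum_{j\ge2}u_j\otimes\frac{\psi_j(\eta z_j)}{\eta}=0 .$$
It extends holomorphically to $\eta=0$, where it reads
$$u_1\otimes(y-q)+\sum_{j\ge2}z_j\,u_j\otimes\tau_j=0 .$$
This has a solution with $y=q'$, because $\ell(q'-q)=0$. The Jacobian there is invertible, because $\ell$ is unramified at $q'$. By the implicit function theorem, for every small $\eta\ne0$ there is a solution with $y$ close to $q'$, so $y\neq q$. It gives
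$$\eta u_1\otimes(x_1+q)+\sum_{j\ge2}u_j\otimes x_j\ =\ \eta u_1\otimes(x_1+y)+\sum_{j\ge2}u_j\otimes\bigl(x_j+\psi_j(\eta z_j)\bigr).$$

As $q$ and $\eta$ vary, the left side moves in an irreducible family that contains the general point $\alpha(\omega)$, at $q=0$, $\eta=1$. So for general $q$ and general small $\eta$ it is a general point $A\in\sigma$.

By (9), the $s$ vectors of $\hat X$ on either side are independent modulo $E$. They therefore span two members of $G_k(X)$ that contain $\Lambda_A$ and are disjoint from $\mathbb P(E)$. These two $k$-planes are different, since $0\ne y-q\in E$. So $X$ is not identifiable. Theorem C is proved. ∎

## 8. An example and an application

**Condition 2 of Theorem C occurs for non-defective surfaces.** Let $s=me$ with $e\ge2$, and let $N>s+2e$. Let $X$ be the closure of the image of
$$(x,y)\mapsto[\,y:y^2:\dots:y^e:1:x:\dots:x^{N-e-1}\,].$$
The span of the first $e$ coordinate vectors is a vertex, and the fibres of the projection are curves of degree $e$.

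There is no smaller vertex $E'$. Indeed, $E'^\perp$ would meet $P=\langle1,x,\dots,x^{N-e-1}\rangle$ in dimension at least $2$. All ratios of elements of $E'^\perp$ would then be algebraic over $\mathbb C(x)$. This gives $E'^\perp\subset P$, which is impossible for dimension reasons.

So $\varepsilon_k(X)=e$. By Theorems A and C, the general member of $G_{h,k}(X)$ lies in finitely many secant $k$-planes, and in more than one.

**The simultaneous Waring problem for ternary forms.** The rank statement below extends the theorem of Terracini and Dionisi–Fontanari [DF] from two forms to any number.

**Corollary 8.1.** Let $n\ge2$, $N=\binom{n+2}{2}$ and $2\le m<N$. The least number of $n$-th powers of linear forms whose span contains $m$ general ternary forms of degree $n$ is
$$\left\lceil\frac{mN}{m+2}\right\rceil,$$
except for $(m,n)=(2,3)$, where it is $6$. If $m<s<mN/(m+2)$, then $m$ general forms in the span of $s$ general $n$-th powers determine those powers, up to order and scalars.

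*Proof.* Let $X$ be the $n$-th Veronese surface. It contains no lines, so it is not a scroll.

Let $E$ be a vertex. The image curve is non-degenerate in $\mathbb P(V/E)$, so a general member of $E^\perp$ is a plane curve of degree $n$ with at least $N-\dim E-1$ components. Hence $\dim E\ge N-n-1\ge N/2$.

Case 1 of Corollary B and condition 2 of Theorem C both require $m\dim E\le s<N$, so neither occurs. The statements now follow from Corollary B, Theorem C and the trisecant lemma. For the two boundary values of $s$, the case $s=m$ is [CCo, Proposition 1.1], and the case $s=N$ is trivial. ∎
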